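\documentclass[10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\Tb}{\overline{\mathcal{T}}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\id}{\mathrm{id}}

\title{On the barycentric Benamou--Brenier formula along arbitrary curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Benamou--Brenier formula for the quadratic barycentric cost holds along every curve of probability measures, with a unique optimal drift, which derives from a concave potential. We also determine all the drifts compatible with a given curve, all the geodesics, and all the convex costs for which such a formula is valid.
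\end{abstract}
\maketitle

\section{Introduction}
Let $\mc P_p(\R^d)$ be the set of probability measures on $\R^d$ with a finite moment of order $p$. For $\mu,\nu\in\mc P_2(\R^d)$, the quadratic barycentric cost
\[
\Tb_2(\nu|\mu)=\inf_{X\sim\mu,\,Y\sim\nu}\E\big|\E[Y-X|X]\big|^2
\]
measures how far $\mu$ and $\nu$ are from being the marginals of a martingale. It was introduced in \cite{GRST} and its optimal couplings were described in \cite{GJ}; see \cite{GMO,Kr} for recent developments. Its square root is an asymmetric and degenerate distance, so that a curve $\bmu=(\mu_t)_{t\in[0,1]}$ has a length and an energy,
\[
\ell(\bmu)=\sup\sum_i\Tb_2^{1/2}(\mu_{t_{i+1}}|\mu_{t_i}),\qquad
\mc E(\bmu)=\sup\sum_i\frac{\Tb_2(\mu_{t_{i+1}}|\mu_{t_i})}{t_{i+1}-t_i},
\]
the suprema being over all partitions $0=t_0<\dots<t_n=1$.

Gozlan, Le Gouic and Samson \cite[Theorem 9]{GLS} related this geometry to the processes
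\begin{equation}\label{eq:process}
X_t=N_t+\int_0^tv_s\,\ud s,\qquad t\in[0,1],
\end{equation}
where $N$ is a martingale and $v$ is progressively measurable. They proved the following analogue of the Benamou--Brenier formula \cite{BB}:
\begin{equation}\label{eq:GLS}
\Tb_2(\nu|\mu)=\min\Big\{\E\int_0^1|v_t|^2\,\ud t\ :\ X_0\sim\mu,\ X_1\sim\nu\Big\}.
\end{equation}
They showed that the marginals of any process \eqref{eq:process} satisfy $\ell(\bmu)^2\le\E\int_0^1|v_t|^2\,\ud t$. They also constructed minimizers in \eqref{eq:GLS} whose marginals are geodesics and whose drift is a function of the current position, and deduced that these minimizers inherit the Markov property from their martingale part. Formula \eqref{eq:GLS} was also obtained by Guo, Nilsson and Wiesel \cite{GNW}, who point out that it extends to convex costs.

In these results only two marginals are prescribed. Our purpose is to prescribe all of them. We call a process \eqref{eq:process} a \emph{lift} of $\bmu$ if $X_t\sim\mu_t$ for every $t$. Our main result, Theorem \ref{thm:main}, states that for \emph{every} curve in $\mc P_2(\R^d)$, continuous or not,
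\begin{equation}\label{eq:intro-main}
\mc E(\bmu)=\min\Big\{\E\int_0^1|v_t|^2\,\ud t\ :\ X\text{ is a lift of }\bmu\Big\},
\end{equation}
with $\min\emptyset=+\infty$, and gives a similar formula for the length. Here the probability space is part of the unknown, since some curves have no continuous lift. When the energy is finite there may be many minimizers, but all of them solve the same equation
\[
\ud X_t=b_t(X_t)\,\ud t+\ud N_t,\qquad -b_t\in\partial\phi_t,\qquad \phi_t\text{ convex},
\]
and all of them are strong solutions, that is, adapted to the filtration of $N$. The field $b_t$ is the limit of the rescaled optimal displacements from $\mu_t$ to $\mu_{t+h}$. Its norm in $L^2(\mu_t)$ is the speed $|\dot\mu_t|$ of the curve, for which we obtain the expression
\begin{equation}\label{eq:intro-dual}
|\dot\mu_t|^2=\sup_{f\text{ convex}}\Big\{-2\frac{\ud^+}{\ud t}\int f\,\ud\mu_t-\int|\nabla f|^2\,\ud\mu_t\Big\}.
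\end{equation}
This yields a necessary and sufficient condition for a process to be optimal for its own marginals. For a regular diffusion with coefficient $\sigma_t$, the condition is that the drift be $-\nabla\phi_t$, with $\phi_t$ convex and $\nabla^2\phi_t\,\sigma_t=0$. It is an infinitesimal form of the fact, proved in \cite{GLS}, that optimal martingales stay in the flat pieces of a dual potential.

The step that makes \eqref{eq:intro-dual} possible is a superposition principle, Theorem \ref{thm:sup}: an integrable vector field $w$ is the drift of some lift of $\bmu$ if and only if
\begin{equation}\label{eq:intro-CI}
\partial_t\mu_t+\mathrm{div}(w_t\mu_t)\ge0\quad\text{when tested against convex functions.}
\end{equation}
For $w=0$ this is the existence of a martingale with given marginals, which goes back to Strassen, Doob, and Hirsch and Roynette \cite{Str,Doob,HR}. When equality holds in \eqref{eq:intro-CI}, the lift is provided by Ambrosio's superposition principle (see \cite[Section 8.2]{AGS}). The superposition principles for forward equations \cite{KS,Fig,Tre} start from a given generator. In \eqref{eq:intro-CI} nothing is given about the martingale part, which may diffuse, jump, or be singular in time.

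We then return to problem \eqref{eq:GLS} and prove a converse to the construction of \cite{GLS}. The geodesics from $\mu$ to $\nu$ are exactly the images, under an explicit family of maps, of the curves that increase in the convex order from $\mu$ to a forward projection. Moreover, every local geodesic is a geodesic, which is false for the Wasserstein distance $W_2$. Finally, \eqref{eq:intro-main} extends to a convex cost $\theta(v_t)$ if and only if $\theta$ is superlinear, and this remains so if one only considers curves that are Lipschitz for the linear barycentric cost.

For $W_2$, the counterpart of Theorem \ref{thm:main} is due to Ambrosio, Gigli and Savar\'e \cite[Chapter 8]{AGS} and to Lisini \cite{Lis}. We borrow from them the construction of the speed, the passage to the limit in concatenated optimal couplings, and the approximation of a rough field by smooth ones. One feature of \cite[Theorem 9]{GLS} is not extended to general curves: we prove that the optimal drift is a function of the current position, but we do not assert that the process is Markov. Under the usual conditions on the filtration, a Markov minimizer need not exist, even when the energy is zero \cite{PRS}.

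Section \ref{sec:prelim} recalls the static theory and defines the speed of a curve. The superposition principle is proved in Section \ref{sec:sup} and the main theorem in Section \ref{sec:main}. Section \ref{sec:geod} deals with geodesics and Section \ref{sec:costs} with other costs. In Section \ref{sec:examples} the optimality condition is made explicit for gradient flows, diffusions and Gaussian curves.

\section{Backward projections, length and speed}\label{sec:prelim}
We write $|\cdot|$ for the Euclidean norm, $\|Z\|=(\E|Z|^2)^{1/2}$ for a random vector $Z$, and $\|u\|_\mu$ for the norm of $L^2(\mu;\R^d)$. We set $\dist(\mu,\nu)=\Tb_2^{1/2}(\nu|\mu)$. Then $\dist\le W_2$, and $\dist(\mu,\nu)=0$ if and only if $\mu\le_c\nu$, where $\le_c$ is the convex order \cite{Str}. A \emph{curve} is any family of probability measures indexed by $[0,1]$. The mesh of a partition $\Pi$ is denoted by $|\Pi|$.

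\subsection*{Dual potentials and backward projection}
Let $\mu,\nu\in\mc P_2(\R^d)$. By \cite[Theorem 1.2]{GJ}, there is a lower semicontinuous convex function $\bar f\in L^1(\nu)$ such that
\begin{equation}\label{eq:dual}
\int\bar g\,\ud\mu-\int\bar f\,\ud\nu=\frac12\dist^2(\mu,\nu),\qquad\text{where}\quad\bar g(x)=\inf_{y}\Big\{\bar f(y)+\frac12|x-y|^2\Big\}.
\end{equation}
The functions $\bar g$ and $\varphi=\frac12|\cdot|^2-\bar g$ are convex with $1$-Lipschitz gradients, and the infimum is attained only at $y=\nabla\varphi(x)$. By the same theorem, optimal couplings $(X,Y)$ exist, and they satisfy $\E[Y|X]=\nabla\varphi(X)$. The measure $\nabla\varphi_\#\mu$ is the backward projection of $\mu$ on $\nu$. We call
\[
u_{\mu,\nu}=\nabla\varphi-\id=-\nabla\bar g
\]
the \emph{optimal displacement}. It is the gradient of a concave function, and $\|u_{\mu,\nu}\|_\mu=\dist(\mu,\nu)$.

We also use the duality formula for the linear cost \cite[Theorem 2.11]{GRST}: for $\mu,\nu\in\mc P_1(\R^d)$,
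\begin{equation}\label{eq:T1}
\Tb_1(\nu|\mu):=\inf_{X\sim\mu,\,Y\sim\nu}\E\big|\E[Y-X|X]\big|=\sup\Big\{\int f\,\ud\mu-\int f\,\ud\nu\ :\ f\text{ convex and $1$-Lipschitz}\Big\}.
\end{equation}

\begin{lemma}\label{lem:VI}
The function $\dist$ satisfies the triangle inequality. Moreover, for all $X\sim\mu$ and $Y\sim\nu$,
\begin{equation}\label{eq:VI}
\E\big[(Y-X)\cdot u_{\mu,\nu}(X)\big]\ge\dist^2(\mu,\nu).
\end{equation}
\end{lemma}
\begin{proof}
Let $(X,Z,Y)$ be a Markov chain with marginals $\mu,\eta,\nu$ whose two steps are optimal couplings. Then $\E[Y-X|X]=u_{\mu,\eta}(X)+\E[u_{\eta,\nu}(Z)|X]$, whence $\dist(\mu,\nu)\le\dist(\mu,\eta)+\dist(\eta,\nu)$.

As the coupling of $\mu$ and $\nu$ varies, the functions $p(x)=\E[Y-X|X=x]$ describe a convex subset of $L^2(\mu;\R^d)$. Its element of least norm is $u=u_{\mu,\nu}$, so that $\int p\cdot u\,\ud\mu\ge\|u\|_\mu^2$.
\end{proof}

\subsection*{Absolutely continuous curves}
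A curve in $\mc P_2(\R^d)$ is \emph{absolutely continuous} if $\dist(\mu_s,\mu_t)\le\int_s^tm$ for some $m\in L^1([0,1])$ and all $s<t$. This does not imply weak continuity, since every curve increasing for $\le_c$ qualifies. We shall repeatedly use Lebesgue's theorem on monotone functions in the following form: if $m\in L^1$ and $F(t)+\int_0^tm$ is nondecreasing, then $F$ is differentiable almost everywhere and
\begin{equation}\label{eq:monotone}
F(t)-F(s)\ge\int_s^tF'(r)\,\ud r,\qquad s<t.
\end{equation}
The next lemma adapts \cite[Theorem 1.1.2]{AGS}.

\begin{lemma}\label{lem:speed}
A curve of finite energy is absolutely continuous. If $\bmu$ is absolutely continuous, its speed $|\dot\mu_t|=\lim_{h\downarrow0}\dist(\mu_t,\mu_{t+h})/h$ exists for almost every $t$, and
\[
\dist(\mu_s,\mu_t)\le\int_s^t|\dot\mu_r|\,\ud r,\qquad\ell(\bmu)=\int_0^1|\dot\mu_t|\,\ud t<\infty,\qquad\mc E(\bmu)=\int_0^1|\dot\mu_t|^2\,\ud t.
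\]
\end{lemma}
\begin{proof}
Suppose that $\mc E(\bmu)<\infty$ and let $L(t)$ be the length of the curve on $[0,t]$. Length is additive by the triangle inequality. For disjoint intervals $(s_j,t_j)$, the Cauchy--Schwarz inequality gives $\sum_j(L(t_j)-L(s_j))\le(\mc E(\bmu)\sum_j(t_j-s_j))^{1/2}$. So $L$ is absolutely continuous, and one can take $m=L'$.

Now let $\bmu$ be absolutely continuous. Choose a $W_2$-dense sequence $(\eta_n)$ and put $F_n(t)=\dist(\eta_n,\mu_t)$. By the triangle inequality,
\[
\dist(\mu_s,\mu_t)-2W_2(\eta_n,\mu_s)\le F_n(t)-F_n(s)\le\dist(\mu_s,\mu_t),
\]
so that $\dist(\mu_s,\mu_t)=\sup_n(F_n(t)-F_n(s))$. Apply \eqref{eq:monotone} to $-F_n$ and put $\sigma=\sup_n(F_n')_+\le m$. We get $\dist(\mu_s,\mu_t)\le\int_s^t\sigma$. Consequently, for almost every $r$, the ratio $\dist(\mu_s,\mu_t)/(t-s)$ tends to $\sigma(r)$ when $s\le r\le t$ and $t-s\downarrow0$. The inequalities $\ell\le\int\sigma$ and $\mc E\le\int\sigma^2$ are clear, and Fatou's lemma along dyadic partitions gives the reverse ones.
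\end{proof}

\section{A superposition principle for the convex order}\label{sec:sup}
In this section only first moments are needed. Let $\mc C$ be the set of convex functions of class $C^2$ on $\R^d$ with bounded Hessian, and let $\mc C_0$ be the set of Lipschitz elements of $\mc C$.

\subsection{Lifts and the continuity inequality}
A \emph{lift} of a curve $\bmu$ in $\mc P_1(\R^d)$ is an adapted process $X$, on some filtered probability space, such that $X_t\sim\mu_t$ and \eqref{eq:process} holds almost surely for each $t$. Here $N$ is a martingale, and the drift $v$ is progressively measurable with $\E\int_0^1|v_t|\,\ud t<\infty$. No regularity is imposed on the filtration or on the paths of $N$.

Let $\bmu$ be a Borel curve. A Borel field $w:[0,1]\times\R^d\to\R^d$ \emph{solves the continuity inequality} if $\|w\|_1:=\int_0^1\!\int|w_t|\,\ud\mu_t\,\ud t<\infty$ and
\begin{equation}\label{eq:CI}
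\int f\,\ud\mu_t-\int f\,\ud\mu_s\ge\int_s^t\!\!\int\nabla f\cdot w_r\,\ud\mu_r\,\ud r,\qquad f\in\mc C_0,\quad0\le s<t\le1.
\end{equation}

\begin{theorem}\label{thm:sup}
Let $\bmu$ be a curve in $\mc P_1(\R^d)$.
\begin{enumerate}
\item If $X$ is a lift of $\bmu$, then $\bmu$ is Borel, and $w_t(x)=\E[v_t|X_t=x]$ has a Borel version, which solves the continuity inequality.
\item Conversely, if $\bmu$ is Borel and $w$ solves the continuity inequality, then $\bmu$ has a progressively measurable lift $X$ with drift $v_t=w_t(X_t)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Item $(i)$]
A martingale on $[0,1]$ has one-sided limits in $L^1$ at every time. Hence $t\mapsto X_t\in L^1$ is continuous outside a countable set, and $t\mapsto\mathrm{Law}(X_t,v_t)$ is Borel. We take for $w$ the conditional expectation of the last coordinate given the first two under $\ud t\,\mathrm{Law}(X_t,v_t)$. Let $f\in\mc C_0$ and $F(t)=\int f\,\ud\mu_t$. By convexity and the martingale property,
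\[
F(t)-F(s)\ge\E\Big[\nabla f(X_s)\cdot\int_s^tv_r\,\ud r\Big].
\]
Thus \eqref{eq:monotone} applies to $F$. Almost every $s$ is a Lebesgue point of $r\mapsto v_r\in L^1$, so that
\begin{equation}\label{eq:Fprime}
F'(s)\ge\E[\nabla f(X_s)\cdot v_s]=\int\nabla f\cdot w_s\,\ud\mu_s\qquad\text{for almost every }s.
\end{equation}
This proves \eqref{eq:CI}.
\end{proof}

\subsection{Construction of a lift with prescribed drift}
Let $w$ solve the continuity inequality, and set
\[
\chi(x)=\sqrt{1+|x|^2},\qquad\Theta(t)=\int\chi\,\ud\mu_t+2\int_0^t\!\!\int|w_r|\,\ud\mu_r\,\ud r.
\]
The difficulty is that \eqref{eq:CI} only involves convex functions, and transport along a vector field destroys convexity. Over a time $h$, however, convexity is restored by adding $O(h)\chi$, and the resulting errors are summable.

\begin{lemma}\label{lem:step}\ 
\begin{enumerate}
\item The function $\Theta$ is nondecreasing. At each continuity point of $\Theta$, the curve $\bmu$ is weakly continuous, and so is its first moment.
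\item For every $c\in C_c^2(\R^d;\R^d)$ there is a constant $K_c$ such that, for all $s<t$ and with $h=t-s$,
\[
\inf_{X\sim\mu_s,\,Y\sim\mu_t}\E\big|\E[Y-X|X]-h\,c(X)\big|\le\int_s^t\!\!\int|w_r-c|\,\ud\mu_r\,\ud r+K_c\,h\,(\Theta(t)-\Theta(s)).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The monotonicity of $\Theta$ follows from \eqref{eq:CI} with $f=\chi$. If $\psi\in C^2_c(\R^d)$, then $K\chi\pm\psi\in\mc C_0$ for some $K\ge\sup|\nabla\psi|$, and \eqref{eq:CI} gives $|\int\psi\,\ud(\mu_t-\mu_s)|\le K(\Theta(t)-\Theta(s))$. Since $\int\chi\,\ud\mu_t$ is continuous wherever $\Theta$ is, Item $(i)$ follows.

For Item $(ii)$, let $f\in\mc C_0$ be $1$-Lipschitz and put
\[
\psi_r(x)=f\big(x+(t-r)c(x)\big)+K_c\,h\,\chi(x),\qquad r\in[s,t].
\]
The Hessian of the first term is the sum of a positive semidefinite matrix and of $(t-r)\sum_j\partial_jf\,\nabla^2c_j$. The latter is $O(h)$ uniformly in $f$ and vanishes outside the support of $c$, on which $\nabla^2\chi$ is uniformly positive definite. We can thus choose $K_c\ge\mathrm{Lip}(c)$, depending only on $c$, such that $\psi_r\in\mc C_0$. A direct computation gives
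\begin{equation}\label{eq:transport}
\partial_r\psi_r+\nabla\psi_r\cdot w_r\ge-|w_r-c|-2K_c\,h\,|w_r|.
\end{equation}
For $s\le a<a'\le t$, inequality \eqref{eq:CI} applied to $\psi_{a'}$ yields
\[
\int\psi_{a'}\,\ud\mu_{a'}-\int\psi_a\,\ud\mu_a\ge\int_a^{a'}\Big(\int\nabla\psi_{a'}\cdot w_r\,\ud\mu_r+\int\partial_r\psi_r\,\ud\mu_a\Big)\ud r.
\]
We sum over a partition of $[s,t]$ and let the mesh tend to $0$. The functions $\nabla\psi$ and $\partial_r\psi$ are bounded and continuous, and $\bmu$ is weakly continuous outside a countable set. By dominated convergence,
\[
\int\psi_t\,\ud\mu_t-\int\psi_s\,\ud\mu_s\ge\int_s^t\!\!\int(\partial_r\psi_r+\nabla\psi_r\cdot w_r)\,\ud\mu_r\,\ud r.
\]
With \eqref{eq:transport}, this shows that $\int f(x+hc(x))\,\ud\mu_s(x)-\int f\,\ud\mu_t$ is at most the right-hand side in Item $(ii)$. By mollification and \eqref{eq:T1}, so is $\Tb_1(\mu_t|(\id+hc)_\#\mu_s)$. Finally, let $X\sim\mu_s$ and $Z=X+hc(X)$. Any coupling of the law of $Z$ with $\mu_t$ can be realized as $(Z,Y)$, with $Y$ independent of $X$ given $Z$. Then $\E[Y-X|X]-hc(X)=\E[Y-Z|Z]$, and the result follows.
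\end{proof}

\begin{proof}[Proof of Item $(ii)$ of Theorem \ref{thm:sup}]
\emph{Step 1: Markov chains.} Choose fields $c^0=0,c^1,c^2,\dots$ with $\|w-c^m\|_1\to0$, such that $t\mapsto c^m_t$ is a right-continuous step function with rational jump times and values in $C^2_c(\R^d;\R^d)$. Let $D$ consist of the rationals of $[0,1]$ and the discontinuity points of $\Theta$. Given a partition $\Pi_n$, write $[r]_n$ for the largest point of $\Pi_n\cap[0,r]$. We choose increasing partitions $\Pi_n$ with union $D$ such that $\Pi_n$ contains the jump times of $c^0,\dots,c^n$, and so fine that
\[
|\Pi_n|\,\Theta(1)\max_tK_{c^n_t}\le\frac1n,\qquad\max_{m\le n}\int_0^1\Big|\int|c^n_r-c^m_r|\,\ud(\mu_{[r]_n}-\mu_r)\Big|\,\ud r\le\frac1n.
\]
The second condition can be met by Item $(i)$ of Lemma \ref{lem:step}. On each interval $[t_i,t_{i+1}]$ of $\Pi_n$, apply Item $(ii)$ of that lemma with $c=c^n_{t_i}$, and take a coupling within $(t_{i+1}-t_i)/n$ of the infimum. Let $(X^n_t)_{t\in\Pi_n}$ be the Markov chain with these steps. For $s<t$, put
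\[
S^m_k(X)=\int_s^tc^m_r(X_{[r]_k})\,\ud r.
\]
We sum the estimates over the steps between $s$ and $t$, and then replace $c^n$ by $c^m$. For $s<t$ in $\Pi_n$ and $m\le n$, this gives
\begin{equation}\label{eq:chain}
\E\Big|\E\big[X^n_t-X^n_s-S^m_n(X^n)\,\big|\,X^n_r,\ r\le s\big]\Big|\le\int_s^t\!\!\int|w_r-c^m_r|\,\ud\mu_r\,\ud r+\varepsilon_n,
\end{equation}
where $\varepsilon_n=2\|w-c^n\|_1+3/n\to0$.

\emph{Step 2: equicontinuity.} By \eqref{eq:chain} with $m=0$,
\[
\E\big[\chi(X^n_t)-\chi(X^n_s)-\nabla\chi(X^n_s)\cdot(X^n_t-X^n_s)\big]\le\Theta(t)-\Theta(s)+\varepsilon_n.
\]
The integrand is nonnegative. By strict convexity, for all $R,\delta>0$ it is bounded below by a positive constant on $\{|X^n_s|\le R,\ |X^n_t-X^n_s|\ge\delta\}$. Also $\E|X^n_s|\le\Theta(1)$. Hence, for every $\eta>0$, there is a constant $C_\eta$ such that for all $n$ and all $s\le t$ in $\Pi_n$,
\begin{equation}\label{eq:equi}
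\E\big[1\wedge|X^n_t-X^n_s|\big]\le\eta+C_\eta\big(\Theta(t)-\Theta(s)+\varepsilon_n\big).
\end{equation}

\emph{Step 3: the limit process.} Since the marginals are fixed, a subsequence of $(X^n)$ converges in finite-dimensional distributions to a process $(X_t)_{t\in D}$ with $X_t\sim\mu_t$. For $s\in[0,1]$, set $\mc F_s=\sigma(X_r:r\in D,\ r\le s)$. Fix $s<t$ in $D$. Let $\Phi$ be a continuous $\R^d$-valued function of finitely many coordinates indexed by $D\cap[0,s]$, with $|\Phi|\le1$. Testing \eqref{eq:chain} for $m=0$ against such functions, and using uniform integrability, we get
\[
\E\big|\E[X_t-X_s|\mc F_s]\big|\le\int_s^t\!\!\int|w_r|\,\ud\mu_r\,\ud r.
\]
For each $r\in[0,1]$, the sequence $(X_{[r]_k})_k$ is therefore the sum of an $L^1$-bounded martingale and of a series converging absolutely in $L^1$. So it converges almost surely. Define $X_r$ as its limit, and as $0$ where there is no limit; for $r\in D$ nothing is changed. The process $X$ is progressively measurable. By Item $(i)$ of Lemma \ref{lem:step}, $X_r\sim\mu_r$ and the convergence also holds in $L^1$.

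\emph{Step 4: the drift.} Fix $s,t,\Phi$ as above, and fix $m$. The field $c^m$ is bounded and Lipschitz in space, and $\int_0^1(\Theta(r)-\Theta([r]_k))\,\ud r\le|\Pi_k|\Theta(1)$. So \eqref{eq:equi} gives
\[
\lim_{k\to\infty}\limsup_{n\to\infty}\E\big|S^m_n(X^n)-S^m_k(X^n)\big|=0.
\]
Moreover, $S^m_k$ is a bounded continuous function of finitely many coordinates, and $S^m_k(X)\to\int_s^tc^m_r(X_r)\,\ud r$ in $L^1$ by dominated convergence. Letting $n\to\infty$ and then $k\to\infty$, we deduce from \eqref{eq:chain} that
\[
\Big|\E\Big[\Phi(X)\cdot\Big(X_t-X_s-\int_s^tc^m_r(X_r)\,\ud r\Big)\Big]\Big|\le\|w-c^m\|_1.
\]
Now let $m\to\infty$. We find that $N_t=X_t-\int_0^tw_r(X_r)\,\ud r$ equals $\E[N_1|\mc F_t]$ for $t\in D$. This extends to every $t$, because $N_{[t]_k}\to N_t$ in $L^1$ and $\mc F_t=\bigvee_k\mc F_{[t]_k}$.
\end{proof}

\section{Benamou--Brenier formula along an arbitrary curve}\label{sec:main}
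A lift of a curve in $\mc P_2(\R^d)$ is called an \emph{$L^2$-lift} if $\int_0^1\|v_t\|\,\ud t<\infty$. Its martingale part is then square integrable. For such a lift and $f\in\mc C$, we define
\[
I_t(f)=\limsup_{h\downarrow0}\frac1h\,\E\big[f(X_{t+h})-f(X_t)-\nabla f(X_t)\cdot(X_{t+h}-X_t)\big]\in[0,+\infty].
\]
This is the mean rate of the second order term in It\^o's formula. We write $\frac{\ud^+}{\ud t}$ for the upper right derivative.

\begin{theorem}\label{thm:main}
A curve $\bmu$ in $\mc P_2(\R^d)$ has an $L^2$-lift if and only if it is absolutely continuous. In that case the following holds.
\begin{enumerate}
\item There is an $L^2$-lift such that $\|v_t\|=|\dot\mu_t|$ for almost every $t$. Such a lift is called \emph{minimal}. It attains both minima, taken over all $L^2$-lifts, in
\begin{equation}\label{eq:BB}
\ell(\bmu)=\min\int_0^1\|v_t\|\,\ud t,\qquad\mc E(\bmu)=\min\E\int_0^1|v_t|^2\,\ud t.
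\end{equation}
\item There is a Borel field $b$ such that, for almost every $t$,
\[
b_t=\lim_{h\downarrow0}\frac1h\,u_{\mu_t,\mu_{t+h}}\quad\text{in }L^2(\mu_t),\qquad\text{and}\qquad-b_t(x)\in\partial\phi_t(x)\quad\text{for $\mu_t$-almost every }x,
\]
where $\phi_t:\R^d\to\R\cup\{+\infty\}$ is convex and lower semicontinuous. Every $L^2$-lift satisfies
\begin{equation}\label{eq:pyth}
\|v_t\|^2\ge|\dot\mu_t|^2+\|v_t-b_t(X_t)\|^2\qquad\text{for almost every }t.
\end{equation}
It is minimal if and only if $v_t=b_t(X_t)$ almost surely, for almost every $t$.
\item For almost every $t$,
\begin{equation}\label{eq:otto}
|\dot\mu_t|^2=\sup_{f\in\mc C}\Big\{-2\frac{\ud^+}{\ud t}\int f\,\ud\mu_t-\int|\nabla f|^2\,\ud\mu_t\Big\}.
\end{equation}
Every $L^2$-lift satisfies, for almost every $t$,
\begin{equation}\label{eq:excess}
\|v_t\|^2-|\dot\mu_t|^2=\inf_{f\in\mc C}\big\{\|v_t+\nabla f(X_t)\|^2+2I_t(f)\big\}.
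\end{equation}
\item If $X$ is a minimal lift, then $X$ and $N$ generate the same filtration, up to null sets.
\end{enumerate}
\end{theorem}

If $\bmu$ is not absolutely continuous, both sides of \eqref{eq:intro-main} are infinite by Lemma \ref{lem:speed} and the first assertion. So \eqref{eq:intro-main} holds for every curve.

The existence of a minimal lift rests on the following compactness lemma, in the spirit of \cite{Lis,HR}. It will be used again in Section \ref{sec:costs}.

\begin{lemma}\label{lem:compact}
Let $\bmu$ be a curve in $\mc P_1(\R^d)$. For each partition $\Pi=\{t_i\}$, let $(X^\Pi_t)_{t\in\Pi}$ be a Markov chain with marginals $\mu_t$, and set $A^\Pi_{t_i}=\sum_{j<i}\E[X^\Pi_{t_{j+1}}-X^\Pi_{t_j}|X^\Pi_{t_j}]$. Assume that $(A^\Pi_t)_{\Pi\ni t}$ is uniformly integrable for each $t$.
\begin{enumerate}
\item There is an adapted pair $(X,A)$ such that $X_t\sim\mu_t$, $A_0=0$, $X-A$ is a martingale, and
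\[
\E\,\Psi(A_t-A_s)\le\limsup_\Pi\E\,\Psi(A^\Pi_t-A^\Pi_s)
\]
for all $s<t$ and all continuous $\Psi\ge0$. Here the partitions are directed by inclusion.
\item Put $v^n_t=2^n(A_{(k+1)2^{-n}}-A_{k2^{-n}})$ for $k2^{-n}\le t<(k+1)2^{-n}$. If $A$ is continuous in $L^1$ and $v^n\to v$ in $L^1([0,1]\times\Omega)$, then $X$ is a lift of $\bmu$ with drift $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix an ultrafilter on the set of partitions that contains all the sets $\{\Pi:\Pi\supset\Pi_0\}$. For each finite set $F\subset[0,1]$, the laws of $(X^\Pi_t,A^\Pi_t)_{t\in F}$, $\Pi\supset F$, are tight, so they converge along the ultrafilter. The limits are consistent, and Kolmogorov's theorem provides $(X,A)$, which we equip with its natural filtration. The martingale property of $X^\Pi-A^\Pi$ passes to the limit by uniform integrability. The inequality follows from the portmanteau theorem.

In Item $(ii)$, the identity $A_t=\int_0^tv_s\,\ud s$ holds for dyadic $t$, hence for all $t$. The delayed processes $v^n_{t-2^{-n}}\mathbf 1_{t\ge2^{-n}}$ are progressively measurable and also converge to $v$ in $L^1$. So $v$ can be chosen progressively measurable.
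\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For an $L^2$-lift we have $\E[X_t-X_s|X_s]=\E[\int_s^tv_r\,\ud r|X_s]$, and so $\dist(\mu_s,\mu_t)\le\int_s^t\|v_r\|\,\ud r$. Thus $\bmu$ is absolutely continuous and $|\dot\mu_t|\le\|v_t\|$ almost everywhere.

Conversely, let $\bmu$ be absolutely continuous. Take chains $X^\Pi$ whose steps are optimal couplings. By Lemma \ref{lem:speed}, $\|A^\Pi_t-A^\Pi_s\|\le\int_s^t|\dot\mu_r|\,\ud r$. Hence Lemma \ref{lem:compact} applies, and $A$ satisfies the same bound. Being an absolutely continuous curve in a Hilbert space, $A$ is the integral of its derivative $v$, with $\|v_t\|\le|\dot\mu_t|$, and $v^n\to v$ in $L^1([0,1];L^2)$. So $X$ is a minimal lift. Together with Lemma \ref{lem:speed}, this proves the first assertion and Item $(i)$.

We turn to Item $(ii)$. Put $b^h_t=u_{\mu_t,\mu_{t+h}}/h$ and, for an arbitrary $L^2$-lift, $V^h_t=\frac1h\int_t^{t+h}v_r\,\ud r$. For almost every $t$ we have $V^h_t\to v_t$ in $L^2$ and $\|b^h_t\|_{\mu_t}\to|\dot\mu_t|$. By the martingale property and \eqref{eq:VI},
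\[
\E[V^h_t\cdot b^h_t(X_t)]=\frac1h\E\big[(X_{t+h}-X_t)\cdot b^h_t(X_t)\big]\ge\|b^h_t\|^2_{\mu_t}.
\]
Therefore $\|V^h_t-b^h_t(X_t)\|^2\le\|V^h_t\|^2-\|b^h_t\|_{\mu_t}^2$, and
\begin{equation}\label{eq:limsup}
\limsup_{h\downarrow0}\|v_t-b^h_t(X_t)\|^2\le\|v_t\|^2-|\dot\mu_t|^2.
\end{equation}
Apply this first to one minimal lift. It shows that $b^h_t$ converges in $L^2(\mu_t)$ to some $b_t$, and that $v_t=b_t(X_t)$. In particular $\|b_t\|_{\mu_t}=|\dot\mu_t|$, and $b$ has a Borel version by Item $(i)$ of Theorem \ref{thm:sup}. For an arbitrary $L^2$-lift, \eqref{eq:limsup} now becomes \eqref{eq:pyth}, and the characterization of minimal lifts follows. Finally, each $-b^h_t$ is the gradient of a convex function, and $b^h_t\to b_t$ along a subsequence on a set of full $\mu_t$-measure. The graph of $-b_t$ over this set is cyclically monotone. By Rockafellar's theorem \cite[Theorem 24.8]{Roc}, it lies in the subdifferential of a proper lower semicontinuous convex function.

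Let us prove Item $(iii)$. Given an $L^2$-lift, at every $t$ such that $V^h_t\to v_t$ in $L^2$ we have
\begin{equation}\label{eq:ito}
\frac{\ud^+}{\ud t}\int f\,\ud\mu_t=\E[\nabla f(X_t)\cdot v_t]+I_t(f)\qquad\text{for all }f\in\mc C.
\end{equation}
Expanding the square shows that \eqref{eq:excess} is equivalent to \eqref{eq:otto}. Applying \eqref{eq:ito} to a minimal lift, and using $I_t\ge0$, we see that the supremum in \eqref{eq:otto} is at most $|\dot\mu_t|^2$.

For the reverse inequality, choose a sequence $(f_j)$ in $\mc C_0$ such that every $f\in\mc C_0$ is a locally uniform limit of functions $f_j$ with bounded Lipschitz constants. By convexity, the gradients then converge pointwise, so it suffices to check \eqref{eq:CI} on the $f_j$. Put $F_j(t)=\int f_j\,\ud\mu_t$. By \eqref{eq:Fprime}, for almost every $t$ all the $F'_j(t)$ exist and the closed convex sets
\[
K^n_t=\Big\{z\in L^2(\mu_t;\R^d)\ :\ \int\nabla f_j\cdot z\,\ud\mu_t\le F_j'(t)\ \text{ for }j\le n\Big\}
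\]
contain $b_t$. Let $\beta^n_t$ be the element of least norm of $K^n_t$. There are finitely many affine constraints, so Lagrange multipliers exist: $\beta^n_t=-\nabla f^n_t$, where $f^n_t=\sum_{j\le n}\lambda_jf_j$, $\lambda_j\ge0$, and $\lambda_j=0$ unless the $j$-th constraint is active. It follows that $\sum_j\lambda_jF_j'(t)=-\|\beta^n_t\|_{\mu_t}^2$. Taking $f=f^n_t$, we see that the supremum in \eqref{eq:otto} is at least $\|\beta^n_t\|_{\mu_t}^2$.

It remains to show that $\|\beta^n_t\|_{\mu_t}\to|\dot\mu_t|$. The multipliers can be taken supported on a set of indices for which the $\nabla f_j$ are linearly independent in $L^2(\mu_t)$, and they are then given by Cramer's rule. There are finitely many such sets, so $\beta^n$ can be chosen Borel in $(t,x)$. Since the sets $K^n_t$ decrease,
\[
\|\beta^m_t-\beta^n_t\|_{\mu_t}^2\le\|\beta^m_t\|_{\mu_t}^2-\|\beta^n_t\|_{\mu_t}^2\quad\text{for }m\ge n,\qquad\text{and}\qquad\|\beta^n_t\|_{\mu_t}\le|\dot\mu_t|.
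\]
Thus $\beta^n_t$ converges in $L^2(\mu_t)$ to some $\beta_t\in\bigcap_nK^n_t$. By dominated convergence $(\beta^n)$ also converges for $\|\cdot\|_1$, so $\beta$ has a Borel version. By \eqref{eq:monotone}, $\beta$ solves the continuity inequality. Theorem \ref{thm:sup} then provides an $L^2$-lift with drift $\beta_t(X_t)$. Hence $\|\beta_t\|_{\mu_t}\ge|\dot\mu_t|$ for almost every $t$, as required.

Finally, we prove Item $(iv)$. By Item $(ii)$, $N_t=X_t-\int_0^tb_s(X_s)\,\ud s$ is measurable with respect to $(X_s)_{s\le t}$, the integral being taken in $L^2$. Conversely, fix $t$ and put $\mc G=\sigma(N_s:s\le t)$. For $s\le t$, let
\[
R_s=X_s-\E[X_s|\mc G]=\int_0^s\big(v_r-\E[v_r|\mc G]\big)\,\ud r.
\]
If $g$ is convex with a Lipschitz gradient, Jensen's inequality gives
\[
\E[R_s\cdot\nabla g(X_s)]\ge\E\,g(X_s)-\E\,g(\E[X_s|\mc G])\ge0.
\]
So $\E[R_s\cdot b^h_s(X_s)]\le0$ for every $h$. Letting $h\downarrow0$, we get $\frac{\ud}{\ud s}\|R_s\|^2=2\E[R_s\cdot v_s]\le0$ for almost every $s\le t$. Since $R_0=0$, we conclude that $R_t=0$.
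\end{proof}

\begin{remark}\label{rem:main}\ 
\begin{itemize}
\item The length formula also has a version without absolute continuity. If $\ell(\bmu)<\infty$, Lemma \ref{lem:compact}, applied to optimal couplings, gives a pair $(X,A)$ such that $\|A_t-A_s\|$ is at most the length of $\bmu$ on $[s,t]$. Conversely, $\dist(\mu_s,\mu_t)\le\|A_t-A_s\|$ for every adapted pair such that $X_t\sim\mu_t$ and $X-A$ is a martingale. So, for every curve, $\ell(\bmu)$ is the least possible length of $A$ in $L^2$.
\item If $\bmu$ is $W_2$-continuous, the identity $\|X_t-X_s\|^2=\|X_t\|^2-\|X_s\|^2-2\E[X_s\cdot\int_s^tv_r\,\ud r]$ shows that every $L^2$-lift is continuous in $L^2$. It then has a c\`adl\`ag modification. Jumps cannot be avoided, as the curve $\mu_t=(1-t)\delta_0+\frac t2(\delta_{-1}+\delta_1)$ shows.
\end{itemize}
\end{remark}

\section{Geodesics and forward projections}\label{sec:geod}
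Fix $\mu,\nu\in\mc P_2(\R^d)$, and put $u=u_{\mu,\nu}$ and $T_t=\id+tu=(1-t)\id+t\nabla\varphi$. For $t<1$, the map $T_t$ is the gradient of a strongly convex $C^1$ function, and hence a homeomorphism of $\R^d$. A \emph{forward projection} is a measure $\tilde\nu\ge_c\mu$ such that $W_2(\tilde\nu,\nu)=\dist(\mu,\nu)$. By \cite{ACJ}, these are the measures closest to $\nu$ among those that dominate $\mu$.

A curve from $\mu$ to $\nu$ is a \emph{geodesic} if $\dist(\mu_s,\mu_t)=(t-s)\dist(\mu,\nu)$ for all $s<t$. It is a \emph{local geodesic} if there are $c\ge0$ and $\delta\in(0,1]$ such that $\dist(\mu_s,\mu_t)=c(t-s)$ whenever $0<t-s\le\delta$.

\begin{theorem}\label{thm:geod}\ 
\begin{enumerate}
\item On any filtered probability space, a process \eqref{eq:process} with $X_0\sim\mu$ and $X_1\sim\nu$ satisfies
\[
\E\int_0^1|v_t|^2\,\ud t\ge\Tb_2(\nu|\mu)+\E\int_0^1|v_t-u(X_0)|^2\,\ud t.
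\]
It is optimal in \eqref{eq:GLS} if and only if $v_t=u(X_0)$ for almost every $t$. In that case $X_t=T_t(N_t)$ for all $t$, so that $X$ is Markov on $[0,1)$ if and only if $N$ is.
\item For a curve $\bmu$ from $\mu$ to $\nu$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\bmu$ is a geodesic;
\item $\bmu$ is a local geodesic;
\item $\bmu$ has a lift which is optimal in \eqref{eq:GLS};
\item $\mu_t=(T_t)_\#\eta_t$, where $(\eta_t)$ increases for $\le_c$, $\eta_0=\mu$, and $\eta_1$ is a forward projection.
\end{enumerate}
\end{enumerate}
\end{theorem}

For continuous martingales, the optimality of the drift $u(X_0)$ and the implication $(c)\Rightarrow(a)$ are in \cite[Theorem 9]{GLS}. The following lemma is a variant of \cite[Propositions 11 and 12]{GLS}.

\begin{lemma}\label{lem:flat}
Let $N$ be a square integrable martingale with $N_0\sim\mu$, and let $Y\sim\nu$ satisfy $\|Y-N_1\|\le\dist(\mu,\nu)$. Then $Y=N_1+u(N_1)$, and $u(N_t)=u(N_0)$ almost surely for each $t$.
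\end{lemma}
\begin{proof}
By Jensen's inequality and \eqref{eq:dual},
\[
\E\bar g(N_0)\le\E\bar g(N_t)\le\E\bar g(N_1)\le\E\bar f(Y)+\tfrac12\|Y-N_1\|^2\le\E\bar g(N_0).
\]
All these are therefore equalities. The third one means that $Y$ attains the infimum defining $\bar g(N_1)$, that is, $Y=\nabla\varphi(N_1)$. The first one means that $\bar g(N_t)=\bar g(N_0)+\nabla\bar g(N_0)\cdot(N_t-N_0)$. Since $\bar g$ is convex and differentiable, this forces $\nabla\bar g(N_t)=\nabla\bar g(N_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geod}]
For Item $(i)$ we may assume that $\E\int_0^1|v_t|^2\,\ud t<\infty$. By \eqref{eq:VI},
\[
\E\int_0^1v_t\cdot u(X_0)\,\ud t=\E[(X_1-X_0)\cdot u(X_0)]\ge\|u(X_0)\|^2=\Tb_2(\nu|\mu).
\]
Expanding the square gives the inequality and the description of the optimizers. For an optimizer, $X_t=N_t+tu(N_0)$, and Lemma \ref{lem:flat} with $Y=X_1$ gives $X_t=T_t(N_t)$.

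In Item $(ii)$, $(a)\Rightarrow(b)$ is trivial. Under $(c)$ we have $\dist(\mu_s,\mu_t)\le(t-s)\dist(\mu,\nu)$ for all $s<t$, and the triangle inequality gives $(a)$.

Assume $(b)$. Then $\bmu$ is absolutely continuous with speed $c$, and Theorem \ref{thm:main} provides a minimal lift $X$. After an affine change of time, its restriction to any interval $[s,s+\delta]$ is optimal between $\mu_s$ and $\mu_{s+\delta}$. By Item $(i)$, $v_r=u_{\mu_s,\mu_{s+\delta}}(X_s)/\delta$ for almost every $r$ in this interval. As these intervals overlap, $v_r$ equals a single random vector $V$ for almost every $r\in[0,1]$. This vector is $\sigma(X_0)$-measurable, $\|V\|=c$, and $\delta V=u_{\mu_{1-\delta},\nu}(X_{1-\delta})$. On an extension of the probability space, choose $Y$ such that $(X_0,Y)$ is an optimal coupling of $\mu$ and $\nu$. Inequality \eqref{eq:VI} for the pair $(X_{1-\delta},Y)$ and the martingale property give, respectively,
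\[
\E[(Y-X_{1-\delta})\cdot V]\ge\delta c^2\qquad\text{and}\qquad\E[(X_{1-\delta}-X_0)\cdot V]=(1-\delta)c^2.
\]
Hence $c^2\le\E[(Y-X_0)\cdot V]=\E[u(X_0)\cdot V]\le c\,\dist(\mu,\nu)$. So $X$ is optimal and $(c)$ holds.

Assume $(c)$ and put $\eta_t=\mathrm{Law}(N_t)$. By Item $(i)$, $\mu_t=(T_t)_\#\eta_t$ and $W_2(\eta_1,\nu)\le\|u(X_0)\|=\dist(\mu,\nu)$. Since $\mu\le_c\eta_1$, we also have $\dist(\mu,\nu)\le\dist(\eta_1,\nu)\le W_2(\eta_1,\nu)$. This proves $(d)$.

Finally, assume $(d)$. The curve $(\eta_t)$ has zero speed, so its minimal lift is a martingale $N$. On an extension of the space, choose $Y\sim\nu$ with $\|Y-N_1\|=W_2(\eta_1,\nu)$. Lemma \ref{lem:flat} gives $T_t(N_t)=N_t+tu(N_0)$. This process is a lift of $\bmu$ and is optimal, which proves $(c)$.
\end{proof}

\begin{remark}
The equivalence of $(a)$ and $(b)$ fails for $W_2$. Let $z_t=(1,4t-2)\in\R^2$. The curve $\frac12(\delta_{z_t}+\delta_{-z_t})$ is a local $W_2$-geodesic, but it is not a $W_2$-geodesic because $z_0\cdot z_1<0$.
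\end{remark}

\section{Other convex costs}\label{sec:costs}
Let $\theta:\R^d\to[0,\infty)$ be convex. For a curve in $\mc P_1(\R^d)$, define
\[
\mc E_\theta(\bmu)=\sup_\Pi\sum_i\ \inf_{X\sim\mu_{t_i},\,Y\sim\mu_{t_{i+1}}}(t_{i+1}-t_i)\,\E\,\theta\Big(\frac{\E[Y-X|X]}{t_{i+1}-t_i}\Big).
\]
We say that $\theta$ is \emph{superlinear} if $\theta(z)/|z|\to\infty$ as $|z|\to\infty$. Without this condition, a Dirac mass moving along a singular function is an obvious obstruction to \eqref{eq:intro-main}. The next result shows that the formula then fails even along a constant speed geodesic for $\Tb_1$.

\begin{theorem}\label{thm:costs}\ 
\begin{enumerate}
\item If $\theta$ is superlinear, then every curve in $\mc P_1(\R^d)$ satisfies
\[
\mc E_\theta(\bmu)=\min_X\E\int_0^1\theta(v_t)\,\ud t=\min_w\int_0^1\!\!\int\theta(w_t)\,\ud\mu_t\,\ud t,
\]
where $X$ ranges over the lifts and $w$ over the solutions of the continuity inequality. If $\theta$ is also strictly convex and $\mc E_\theta(\bmu)<\infty$, the optimal $w$ is unique, and every optimal lift has drift $w_t(X_t)$.
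\item If $\theta$ is not superlinear, there is a weakly continuous curve, supported in a fixed segment, which has no lift although $\mc E_\theta(\bmu)<\infty$ and $\Tb_1(\mu_t|\mu_s)=t-s$ for all $s<t$.
\end{enumerate}
\end{theorem}
\begin{proof}
We begin with Item $(i)$. By Theorem \ref{thm:sup} and Jensen's inequality, the two infima are equal, and one is attained if the other is. Jensen's inequality also shows that they are at least $\mc E_\theta(\bmu)$.

Suppose that $\mc E_\theta(\bmu)<\infty$, and let $e(s,t)$ be the same quantity computed on $[s,t]$. For each $\Pi$, take a chain whose $i$-th step is optimal up to $(t_{i+1}-t_i)|\Pi|$. By convexity,
\[
(t-s)\,\E\,\theta\Big(\frac{A^\Pi_t-A^\Pi_s}{t-s}\Big)\le e(s,t)+|\Pi|,\qquad s<t\text{ in }\Pi.
\]
Superlinearity gives the uniform integrability required in Lemma \ref{lem:compact}, and $A$ satisfies the same bound without the term $|\Pi|$. For every $\varepsilon>0$ there is $C_\varepsilon$ with $|z|\le\varepsilon\theta(z)+C_\varepsilon$. Hence $\E|A_t-A_s|\le\varepsilon\mc E_\theta(\bmu)+C_\varepsilon(t-s)$, and $A$ is continuous in $L^1$. The difference quotients $v^n$ form a martingale on $[0,1]\times\Omega$ for the dyadic filtration of the time variable. Moreover $\E\int_0^1\theta(v^n_t)\,\ud t\le\mc E_\theta(\bmu)$, because $e$ is superadditive. So $v^n$ converges in $L^1$ to some $v$. Then $X$ is a lift with drift $v$, and $\E\int_0^1\theta(v_t)\,\ud t\le\mc E_\theta(\bmu)$ by Fatou's lemma. The last assertion follows from the convexity of the set of solutions of \eqref{eq:CI} and from the equality case in Jensen's inequality.

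We now prove Item $(ii)$. There are a constant $K$ and points $z_n$ with $|z_n|\to\infty$ and $\theta(z_n)\le K|z_n|$, such that $z_n/|z_n|$ converges to a unit vector $\xi$. By convexity, $\theta(a\xi)\le\theta(0)+Ka$ for all $a\ge0$. We construct the curve on the line $\R\xi$, which we identify with $\R$.

For $k\ge1$, let $\psi_k:\R\to[0,1]$ be smooth, supported in $(2^{-k-1},2^{-k})$, and equal to $1$ on an open interval $J_k$. Let $c_k$ be a continuous nondecreasing function on $[0,1]$ with $c_k'=0$ almost everywhere, so close to the identity that $|c_k(t)-t|\sup|\psi_k''|\le\frac12$. Set
\[
\mu_t=\Big(\frac12\mathbf 1_{[0,1]}(y)+\sum_{k\ge1}(c_k(t)-t)\psi_k''(y)\Big)\ud y+\frac12\delta_{2+2t}.
\]
This is a weakly continuous curve of probability measures, and the mean of $\mu_t$ is $\frac54+t$. For $x\le1$,
\[
\int(y-x)_+\,\ud\mu_t(y)=G(x)+t\Big(1-\sum_k\psi_k(x)\Big)+\sum_kc_k(t)\psi_k(x),
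\]
where $G$ does not depend on $t$. For $x>1$ the integral equals $\frac12(2+2t-x)_+$. In both cases it is nondecreasing in $t$. By Strassen's theorem for submartingales \cite[Theorem 9]{Str}, for $s<t$ there is a coupling of $\mu_s$ and $\mu_t$ with $\E[Y-X|X]\ge0$, and necessarily $\E[Y-X]=t-s$. It follows that $\Tb_1(\mu_t|\mu_s)=t-s$ and $\mc E_\theta(\bmu)\le\theta(0)+K$.

Let $\rho_k$ be a smooth probability density supported in $J_k$, and let $f_k(y)=\int(x-y)_+\rho_k(x)\,\ud x$. We regard $f_k$ as an element of $\mc C_0$ by composing it with the projection onto the line. Then $|f_k'|\le\mathbf 1_{(-\infty,2^{-k}]}$, and $\int f_k\,\ud\mu_t$ equals $c_k(t)-t$ up to a constant, so that its derivative is $-1$ almost everywhere. If $X$ were a lift, \eqref{eq:Fprime} would give
\[
\E\big[|v_t|\,\mathbf 1_{X_t\le2^{-k}}\big]\ge1\qquad\text{for all $k$ and almost every $t$.}
\]
This is impossible, since $v_t$ is integrable for almost every $t$ and $X_t>0$ almost surely.
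\end{proof}

\section{Gradient flows, diffusions and Gaussian curves}\label{sec:examples}
We make the criterion \eqref{eq:excess} explicit in two situations. The first gives a converse to the description of $b$ in Theorem \ref{thm:main}, with no regularity assumption on the potential. It covers in particular all processes whose martingale part is constant.

\begin{corollary}\label{cor:flow}
Let $X$ be an $L^2$-lift such that $\frac{\ud}{\ud t}\|N_t\|^2=0$ almost everywhere. Then $X$ is minimal if and only if, for almost every $t$, $v_t=-p_t(X_t)$, where $p_t$ is a selection of the subdifferential of a proper lower semicontinuous convex function.
\end{corollary}
\begin{proof}
The condition is necessary by Theorem \ref{thm:main}. For almost every $t$ we have $\|X_{t+h}-X_t\|^2=o(h)$, so that $I_t=0$ on $\mc C$. By \eqref{eq:excess}, it remains to prove the following: if $p\in L^2(\mu)$ and $p\in\partial\phi$ $\mu$-almost everywhere, then $p$ lies in the closure of $\{\nabla f:f\in\mc C\}$ in $L^2(\mu)$.

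For $R$ large, let $\phi^R$ be the infimal convolution of $\phi$ with $R|\cdot|$. It is convex and $R$-Lipschitz, and $p(x)\in\partial\phi^R(x)$ when $|p(x)|\le R$. Let $g_\varepsilon$ be the infimal convolution of $\phi^R$ with $|\cdot|^2/(2\varepsilon)$, and let $c\in C^2_c(\R^d;\R^d)$. As in the proof of Lemma \ref{lem:step}, the function
\[
f_\varepsilon(x)=g_\varepsilon(x+\varepsilon c(x))+RK_c\,\varepsilon\,\chi(x)
\]
is convex. Its gradient is Lipschitz, so it belongs to the above closure by mollification. The Yosida approximations of a maximal monotone operator converge to its element of least norm \cite[Proposition 2.6]{Bre}. Applied for fixed $x$ to $\partial\phi^R-c(x)$, this shows that $\nabla f_\varepsilon(x)$ converges, as $\varepsilon\downarrow0$, to the projection $q(x)$ of $c(x)$ onto $\partial\phi^R(x)$. The convergence is bounded, so $q$ belongs to the closure as well. Now $|q-p|\le|c-p|$ where $|p|\le R$, and $|q-p|\le2|p|$ elsewhere. We conclude by letting $c\to p$ in $L^2(\mu)$ and $R\to\infty$.
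\end{proof}

For instance, let $B$ be a Brownian motion and $\kappa$ the Cantor function. The solution of $\ud X_t=-X_t\,\ud t+\ud B_{\kappa(t)}$, $X_0=0$, is minimal, although its potential is strictly convex. So, along a general curve, the martingale need not stay in the flat pieces of the potential. For regular diffusions it can only move in flat directions.

\begin{corollary}\label{cor:diff}
Let $\ud X_t=w_t(X_t)\,\ud t+\sigma_t(X_t)\,\ud B_t$ with $X_0\in L^2$, where $w$ and $\sigma$ are continuous, and Lipschitz in $x$ uniformly in $t$. Assume that, for almost every $t$, $w_t$ is of class $C^1$ and $X_t$ has a positive continuous density. Then $X$ is a minimal lift of its marginals if and only if, for almost every $t$,
\[
w_t=-\nabla\phi_t\quad\text{with $\phi_t$ convex,}\qquad\text{and}\qquad\nabla^2\phi_t\,\sigma_t=0.
\]
\end{corollary}
\begin{proof}
By It\^o's formula, $2I_t(f)=\int\mathrm{Tr}(\sigma_t^T\nabla^2f\,\sigma_t)\,\ud\mu_t$. If the condition holds, take $f=\phi_t$ in \eqref{eq:excess}. Conversely, if $X$ is minimal, then for almost every $t$ there are $f_n\in\mc C$ with $\nabla f_n\to-w_t$ in $L^2(\mu_t)$ and $I_t(f_n)\to0$. Then $\nabla^2f_n\to-\nabla w_t$ in the sense of distributions, so $w_t=-\nabla\phi_t$ with $\phi_t$ convex. Since the matrices $\nabla^2f_n$ are positive semidefinite, the convergence holds against continuous compactly supported functions. Hence $\mathrm{Tr}(\sigma_t^T\nabla^2\phi_t\,\sigma_t)=0$, that is, $\nabla^2\phi_t\,\sigma_t=0$.
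\end{proof}

As an application, let $\mu_t=\mc N(0,\Sigma_t)$, where $t\mapsto\Sigma_t$ is of class $C^1$ and each $\Sigma_t$ is invertible. Let $S_t$ be the minimizer of the strictly convex function
\[
S\longmapsto\mathrm{Tr}(S\Sigma_tS+S\dot\Sigma_t)
\]
over the symmetric positive semidefinite matrices. It depends continuously on $t$. The first order conditions state that $a_t=\dot\Sigma_t+S_t\Sigma_t+\Sigma_tS_t$ is positive semidefinite and that $S_ta_t=0$. The solution of
\[
\ud X_t=-S_tX_t\,\ud t+a_t^{1/2}\,\ud B_t,\qquad X_0\sim\mu_0,
\]
is then a lift of $\bmu$, and it is minimal by Corollary \ref{cor:diff}. Therefore
\[
b_t(x)=-S_tx\qquad\text{and}\qquad\ell(\bmu)=\int_0^1\sqrt{\mathrm{Tr}(S_t\Sigma_tS_t)}\,\ud t.
\]

\end{document}
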